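\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathds{1}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[L\'evy processes embedded without extra randomness]
{On L\'evy processes which can be embedded in Brownian motion without extra randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vidmar and Warren have shown that a L\'evy process with a Gaussian part, other than a multiple of Brownian motion, cannot be obtained from a Brownian motion by a regenerative time change which depends only on the Brownian path. They ask which L\'evy processes without Gaussian part can be obtained in this way. We prove that this is possible, whatever the drift, if the L\'evy measure has a completely monotone density on each half-line, up to a finite measure. This answers the question for a class which contains all the stable, tempered stable, variance gamma and normal inverse Gaussian processes. We also prove that it is possible for every L\'evy process of bounded variation with non-zero drift, with no further assumption on the jumps. The first result is obtained by factorising the characteristic exponent and by realising each factor as a subset of the previous regenerative set. The second one follows from a contraction property of reflected processes.
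\end{abstract}

\maketitle

\section*{Notation}
We work on the space $\Omega$ of continuous real paths starting at zero, under Wiener measure $\PP$. The coordinate process is $B$, and $(\F_t)_{t\geq0}$ is the usual augmentation of its filtration. For a finite random time $T$, we put $\theta_T\omega=\omega(T+\cdot)-\omega(T)$. L\'evy processes start at zero and are not killed, unless we say otherwise. The exponent $\psi$ of a L\'evy process $Y$ is defined by $\E[e^{i\xi Y_u}]=e^{-u\psi(\xi)}$, and $\Delta Y_u=Y_u-Y_{u-}$. Compound Poisson processes have no drift, and the zero process is one of them. We write $\widehat\mu(\xi)=\int e^{i\xi x}\mu(dx)$, and we identify an integrable function with the measure of which it is the density.

\section{Introduction}
By a theorem of Monroe \cite{M}, every semimartingale has the law of a time-changed Brownian motion. The stopping times involved belong to a filtration which is in general larger than the Brownian one. For a L\'evy process, it is natural to require that the time change start afresh at each of its values; a closely related notion was studied by Simon \cite{S}. Vidmar and Warren \cite{VW} have recently examined whether such a time change can be built from the Brownian path alone. Here is their notion, in the case of finite stopping times (see Definition 2.1 and Remark 2.4 of \cite{VW}).

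\begin{definition}[\cite{VW}]\label{def}
A regenerative time change in the natural filtration is a c\`adl\`ag nondecreasing family $\tau=(\tau_u)_{u\geq0}$ of finite $(\F_t)$-stopping times, not almost surely identically zero, such that $\tau_0=0$ and, for each $u\geq0$, almost surely,
\begin{equation}\label{reg}
\tau_{u+v}=\tau_u+\tau_v\circ\theta_{\tau_u}\qquad\text{for all } v\geq0.
\end{equation}
In the sequel, such a family is simply called a \emph{time change}. We say that $\tau$ \emph{embeds} a L\'evy process $Y$, or its exponent, if $(B_{\tau_u})_{u\geq0}$ has the law of $Y$. If such a $\tau$ exists, $Y$ is said to be \emph{embeddable}.
\end{definition}
\noindent
The main result of \cite{VW} is an obstruction.
\begin{theorem}[{\cite[Theorem 3.2]{VW}}]\label{VW}
An embeddable L\'evy process with a non-zero Gaussian part is a constant multiple of Brownian motion.
\end{theorem}
\noindent
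In particular, Brownian motion with a non-zero drift is not embeddable. In Section 1.1 of \cite{VW}, the authors ask which L\'evy processes without Gaussian part are embeddable, and they make no conjecture. Their positive examples come from first passage times, which embed the pure drifts, and from inverse local times of strong solutions of stochastic differential equations. With Bessel processes they obtain the stable subordinators and the spectrally one-sided strictly stable processes of index $\alpha\in(1,2)$. In these examples one chooses the equation and then identifies the L\'evy process. In this paper we start from the L\'evy process, and we construct an embedding for two large classes.

A measure on $\R\setminus\{0\}$ will be called \emph{completely monotone} if it has a density $f$ such that $f(x)$ and $f(-x)$ are completely monotone functions of $x>0$. The L\'evy processes with such a L\'evy measure were introduced by Rogers \cite{Rog}; see also \cite{K}.

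\begin{theorem}\label{main}
Let $Y$ be a L\'evy process without Gaussian part, whose L\'evy measure is the sum of a completely monotone measure and a finite signed measure. Then $Y$ is embeddable.
\end{theorem}
\noindent
There is no assumption on the drift or on the moments, and the two sides of the L\'evy measure may have unrelated behaviours near zero. The theorem applies to all stable processes of index $\alpha\in(0,2)$, with arbitrary skewness and drift, including the asymmetric Cauchy processes. It also applies to the tempered and truncated stable, gamma, variance gamma, normal inverse Gaussian and Meixner processes. Together with Theorem \ref{VW}, it gives a complete answer for this class of L\'evy measures.

\begin{corollary}
A L\'evy process whose L\'evy measure is completely monotone up to a finite signed measure is embeddable if and only if it has no Gaussian part or is a constant multiple of Brownian motion.
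\end{corollary}
\noindent
Our second result needs no regularity. A L\'evy process of bounded variation can be written $Y_u=cu+\sum_{v\leq u}\Delta Y_v$, and we call $c$ its drift.

\begin{theorem}\label{bv}
Every L\'evy process of bounded variation with non-zero drift is embeddable.
\end{theorem}
\noindent
These results do not amount to a classification of all L\'evy processes. They leave out irregular L\'evy measures when the variation is unbounded or the drift is zero, and we do not claim that all such processes are embeddable.

Let us describe the method. One can always modify a time change at a finite rate, by deciding that some of its excursions end at another stopping time. The difficulty is to make infinitely many modifications, since a limit in law of functionals of $B$ need not be a functional of $B$. We prove that convergence in probability is automatic when the ranges of the time changes are nested. We use this twice: for an increasing family of ranges, built from the stopping rule of Az\'ema and Yor \cite{AY}, and then for a decreasing family, in which each step multiplies the exponent by a characteristic function. The link between such factorisations and time changes with extra randomness goes back to the work of Rost \cite{Ros} and Simon \cite{S}. The point here is to choose factors for which the modification has a finite rate and is set off by the jumps of the previous process.

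In Section \ref{sec::2}, we describe the operations on time changes which we need. Theorem \ref{bv} is proved in Section \ref{sec::3}. In Section \ref{sec::4}, we embed a class of spectrally positive processes, and in Section \ref{sec::5}, we study the multiplication of exponents. Theorem \ref{main} is deduced in Section \ref{sec::6}. The classical facts on Brownian excursions which we use can be found in Chapter XII of \cite{RY}.

\section{Some operations on regenerative time changes}\label{sec::2}
Let $\tau$ be a time change and $Y=B_\tau$. By Remark 2.3 and Propositions 2.6 and 2.7 of \cite{VW}, the following properties hold:
\begin{itemize}
\item $(\tau,Y)$ is a L\'evy process in the filtration $(\F_{\tau_u})_{u\geq0}$, and $\tau$ is strictly increasing;
\item if $S$ is a finite stopping time of this filtration, then $\tau_S$ is an $(\F_t)$-stopping time and \eqref{reg} holds with $u$ replaced by $S$.
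\end{itemize}
We denote by $\Lambda(dt,dx)$ the L\'evy measure of $(\tau,Y)$, which is carried by $(0,\infty)\times\R$. The \emph{range} of $\tau$ is the closure of $\{\tau_u,\,u\geq0\}$. Our first operation consists in interrupting $\tau$ and starting it again.

\begin{proposition}\label{restart}
Let $\tau$ be a time change and let $\psi$ be the exponent of $Y=B_\tau$. Let $S$ be an $(\F_{\tau_u})$-stopping time with values in $(0,\infty)$, and let $T\geq\tau_{S-}$ be a finite $(\F_t)$-stopping time such that $S$ is $\F_T$-measurable. Let us suppose that for each $u\geq0$, almost surely on $\{S>u\}$,
\begin{equation}\label{terminal}
S=u+S\circ\theta_{\tau_u},\qquad T=\tau_u+T\circ\theta_{\tau_u}.
\end{equation}
Then $S$ is exponential with some parameter $q$, and there is a time change $\tau'$ such that $\tau'_u=\tau_u$ for $u<S$ and $\tau'_{S+v}=T+\tau'_v\circ\theta_T$ for $v\geq0$. It embeds the exponent
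\begin{equation}\label{newexp}
\psi'(\xi)=\psi(\xi)+q\,\E\big[e^{i\xi\Delta Y_S}\big]-q\,\E\big[e^{i\xi(B_T-Y_{S-})}\big].
\end{equation}
\end{proposition}
\begin{proof}
Let $T_0=S_0=0$, $T_{j+1}=T_j+T\circ\theta_{T_j}$ and $S_{j+1}=S_j+S\circ\theta_{T_j}$. The variable $S_j$ is $\F_{T_j}$-measurable and its increments are i.i.d., so that $S_j\to\infty$. On $E_j=\{S_j\leq u<S_{j+1}\}$, we put
$$\tau'_u=T_j+\tau_{(u-S_j)_+}(\theta_{T_j}B).$$
The right-hand side is a stopping time whose $\sigma$-algebra contains $E_j$. Hence $\tau'_u$ is a stopping time. On $E_0$, by \eqref{reg} and \eqref{terminal}, the construction applied to $\theta_{\tau_u}B$ follows $\tau_{u+\cdot}-\tau_u$ and then starts again at the same instant $T$. This proves \eqref{reg} for $\tau'$ on $E_0$. On $E_j$, one applies this fact to $\theta_{T_j}B$, which is independent of $u-S_j$.

Let $\Xi=(\Delta Y_S,B_T-Y_{S-})$. On $\{S>u\}$ one has $(S-u,\Xi)=(S,\Xi)\circ\theta_{\tau_u}$, and $\theta_{\tau_u}B$ is independent of $\F_{\tau_u}$. Hence $(Y_u)_{u<S}$ is a L\'evy process, with exponent $\psi^\circ$ say, killed at an independent exponential time. The same relation shows that $\Xi$ is independent of $S$, and then, by approximating $S$ from below by dyadic numbers, that $\Xi$ is independent of the killed process. Both $Y$ and $B_{\tau'}$ are concatenations of independent copies of this process, each followed by a jump. Therefore
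$$\psi=\psi^\circ+q\,\E\big[1-e^{i\xi\Delta Y_S}\big],\qquad \psi'=\psi^\circ+q\,\E\big[1-e^{i\xi(B_T-Y_{S-})}\big],$$
which gives \eqref{newexp}.
\end{proof}
\noindent
In order to choose $S$ and $T$, we need some randomness, which has to be read on the Brownian path.
\begin{definition}
A time change $\tau$ is \emph{marked} if there are random variables $M_u$ on $\Omega$, defined at the jump times of $Y=B_\tau$, such that:
\begin{itemize}
\item the point process $(\Delta Y_u,M_u)$ is adapted to $(\F_{\tau_u})$;
\item for each $u$, almost surely, $M_{u+v}=M_v\circ\theta_{\tau_u}$ at all jump times $u+v>u$;
\item given $Y$, the variables $M_u$ are independent and uniform on $[0,1]$.
\end{itemize}
\end{definition}
\noindent
The point process $(\Delta Y_u,M_u)$ is then Poisson in $(\F_{\tau_u})$, and the second property extends to stopping times, as \eqref{reg} does. Each mark can be split into several independent uniform marks.

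\begin{proposition}\label{finite}
Let $\tau$ embed $\psi$, and let $\mu$ be a finite signed measure on $\R\setminus\{0\}$ such that $\psi'=\psi+\int(1-e^{i\xi x})\mu(dx)$ is the exponent of a L\'evy process.
\begin{enumerate}
\item If $\tau$ is marked and $\mu(\R)\leq0$, then $\psi'$ is embedded by a marked time change.
\item If $\mu\geq0$ and the diffuse part of $\Lambda(dt\times\{0\})$ is infinite, then $\psi'$ is embeddable.
\end{enumerate}
In particular, all compound Poisson processes are embeddable.
\end{proposition}
\begin{proof}
We may suppose that $\mu\neq0$. Let $\nu$ and $\nu'$ be the two L\'evy measures. By uniqueness in the L\'evy--Khintchine formula, $\nu'+\mu^-=\nu+\mu^+$, and then $\mu^-\leq\nu$.

In the first case, we split the marks into $(M^1,M^2,M^3)$. Let $S$ be the first jump time such that
\begin{equation}\label{select}
M^1_S\leq\frac{d\mu^-}{d\nu}(\Delta Y_S).
\end{equation}
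Its parameter is $q=\mu^-(\R)$, and $\Delta Y_S$ has law $\mu^-/q$. From $M^2_S$ we compute a variable $X$ with law $(\mu^+-\mu(\R)\delta_0)/q$, and we put $T=\inf\{t\geq\tau_S,\ B_t=Y_{S-}+X\}$. Proposition \ref{restart} gives a time change which embeds $\psi'$. The marks $M^3$ of the jumps up to time $S$ have not been used. We keep them, the jump at time $S$ receiving $M^3_S$, and we do the same after each restart. The new time change is then marked.

In the second case, there is a Borel set $\Gamma$ on which $\Lambda(dt\times\{0\})$ is diffuse with mass $\mu(\R)$, and a Borel function $f$ which maps this measure on $\Gamma$ to $\mu$. We take for $S$ the first time at which $\Delta Y_S=0$ and $\Delta\tau_S\in\Gamma$, and for $T$ the first hitting time of $Y_S+f(\Delta\tau_S)$ after $\tau_S$. The last statement is obtained when $\tau$ is the inverse local time of $B$ at zero.
\end{proof}
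\noindent
Let us now turn to limits.
\begin{proposition}\label{limit}
Let $(\tau^k)_{k\geq1}$ be time changes, and let $\tau$ be a finite, c\`adl\`ag, nondecreasing process on $\Omega$, not almost surely zero. Let us suppose that $\tau^k_u\to\tau_u$ in probability for each $u>0$ such that $\PP[\Delta\tau_u\neq0]=0$. Then $\tau$ is a time change, and $(\tau^k_u,B_{\tau^k_u})\to(\tau_u,B_{\tau_u})$ in probability for all $u\geq0$.
\end{proposition}
\begin{proof}
Outside a countable set of times, the finite-dimensional laws of $\tau$ are those of a subordinator. By right-continuity $\tau$ is a subordinator, so it has no fixed discontinuity and the convergence holds for all $u$. As an almost sure limit of a subsequence of stopping times, $\tau_u$ is a stopping time.

Now, if $W^k$ and $W$ are Brownian motions such that $W^k\to W$ locally uniformly in probability, and if $F_k\to F$ in $\PP$-probability, then $F_k(W^k)\to F(W)$ in probability. Indeed, all the $W^k$ have law $\PP$, so one can replace $F_k$ by $F$, and then approximate $F$ by a continuous functional. We apply this to $W^k=\theta_{\tau^k_u}B$ and $F_k=\tau^k_v$. We obtain \eqref{reg} for fixed $u$ and $v$, and then for all $v$ by right-continuity.
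\end{proof}
\noindent
Recall that if L\'evy processes converge in law at time one, then they converge in law in the Skorokhod space, and their L\'evy measures converge vaguely outside the origin (\cite{JS}, Corollary VII.3.6). The following result is our main way to obtain convergence in probability. The device of considering pairs of subsequences is that of Gy\"ongy and Krylov \cite{GK}.

\begin{proposition}\label{nested}
Let $(\tau^k)_{k\geq1}$ be time changes whose ranges almost surely increase, or almost surely decrease, with $k$. Let us suppose that $(\tau^k_1)_{k\geq1}$ is tight and that $B_{\tau^k_1}$ converges in law to $Y_1$, where $Y$ is a L\'evy process which is not compound Poisson. Then a subsequence of $(\tau^k)$ converges in probability, in the Skorokhod space, to a time change which embeds $Y$.
\end{proposition}
\begin{proof}
After extracting a subsequence, $\tau^k$ converges in law to a subordinator $\sigma$. Let us suppose that $\sigma$ is compound Poisson, so that $\PP[\sigma_u=0]=e^{-cu}$ for some $c\geq0$. If $(W,\sigma_u)$ is a limit in law of a subsequence of $(B,\tau^k_u)$, then $W_{\sigma_u}$ has the law of $Y_u$. Hence $\PP[Y_u=0]\geq e^{-cu}$ for all $u$, the exponent of $Y$ is bounded by $2c$, and $Y$ is compound Poisson. This is excluded, so $\sigma$ is strictly increasing.

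Therefore $\sigma$ is a measurable function of its range, and this function depends only on the law of $\sigma$. Indeed, if $\sigma$ has drift $d>0$, its inverse at time $t$ is the Lebesgue measure of the range in $[0,t]$, divided by $d$. Otherwise its L\'evy measure $\Pi$ is infinite, and the inverse is the limit, as $\varepsilon\to0$, of the number of gaps longer than $\varepsilon$ in $[0,t]$, divided by $\Pi((\varepsilon,\infty))$. See \cite{B}.

Let $(\sigma,\sigma')$ be any limit in law of $(\tau^{k_j},\tau^{l_j})$, with $k_j,l_j\to\infty$. We may suppose that the range of $\tau^{k_j}$ is always included in that of $\tau^{l_j}$. For nondecreasing unbounded functions, Skorokhod convergence implies convergence of the ranges as closed sets. By Skorokhod's representation, the range of $\sigma$ is included in that of $\sigma'$. For each $t$, the first points of these two sets after $t$ are then ordered, and they have the same law. Hence they are almost surely equal. Taking all rational $t$, we see that the ranges coincide, and then $\sigma=\sigma'$. Consequently $(\tau^k)$ is a Cauchy sequence for convergence in probability, and Proposition \ref{limit} applies to its limit.
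\end{proof}

\section{The case of bounded variation}\label{sec::3}
In this section we prove Theorem \ref{bv}. We start from the first passage times of $B$, and we assign a jump to some of the excursions above the infimum. Changing the end of one excursion changes all the subsequent ones. We shall see that the reflection absorbs these perturbations faster than they are produced.

\begin{proof}[Proof of Theorem \ref{bv}]
By symmetry and by a linear change of the parameter $u$, we may suppose that the drift is $-1$. Let $\nu$ be the L\'evy measure, and let us choose $\delta>0$ such that $\int_{|x|<\delta}|x|\,\nu(dx)\leq1/4$. For $i\geq1$, let
$$h_i=2^{1-i}\delta,\qquad C_i=\{h_{i+1}\leq|x|<h_i\},\qquad c_i=h_i\,\nu(C_i),$$
so that $\sum_ic_i\leq1/2$.

The time change $\tau^0_u=\inf\{t,\ B_t<-u\}$ embeds the drift $-1$. The excursions of $B$ above its infimum form a Poisson point process whose characteristic measure $n$ gives mass $1/h$ to the excursions which reach $h$. Up to its hitting time of $h$, such an excursion is a three-dimensional Bessel process. Hence, for an excursion which reaches $h_i$, the passage times from $h_{j+1}$ to $h_j$, $j\geq i$, are independent. Their laws are continuous, so we can transform them into uniform variables $W_j$. Let $p_i=c_i/(1-\sum_{j>i}c_j)$ and
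$$\Gamma_i=\{\text{the excursion reaches } h_i,\ W_i\leq p_i,\ W_j>p_j\text{ for all } j>i\}.$$
These sets are disjoint. Since $\prod_{j>i}(1-p_j)=1-\sum_{j>i}c_j$, we have $n(\Gamma_i)=\nu(C_i)$. By using $W_i$, we give a \emph{label} in $C_i$ to each excursion of $\Gamma_i$, in such a way that the image of $n|_{\Gamma_i}$ by the label is $\nu|_{C_i}$. Membership of $\Gamma_i$ and the label are both known when the excursion reaches $h_i$. We call this instant the \emph{signal} of the excursion.

For $k\geq1$, let $S$ be the first $u$ whose excursion is in $\Gamma_1\cup\dots\cup\Gamma_k$, let $X$ be its label, and let $T$ be the first hitting time of $-S+X$ after its signal. Proposition \ref{restart} gives a time change $\tau^k$ (we take $\tau^k=\tau^0$ if these sets are $n$-negligible). The process $Y^k=B_{\tau^k}$ has drift $-1$, and its L\'evy measure $\nu^k$ is the restriction of $\nu$ to $C_1\cup\dots\cup C_k$. Let $L^k$ be the continuous inverse of $\tau^k$, let $J^k_t$ be the sum of the labels signalled up to time $t$ in the construction of $\tau^k$, and let
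$$V^k=B+L^k-J^k.$$
From a restart to the next signal, $V^k$ is the path reflected at its infimum. At the signal it jumps from $h_i$ to $h_i-X>0$, and it then moves with $B$ until it vanishes, which is the next restart. Hence $V^k\geq0$, the measure $dL^k$ is carried by $\{V^k=0\}$, and this set is predictable. For every predictable process $H\geq0$ and every Borel function $f\geq0$ with $f(0)=0$, the compensation formula gives
\begin{equation}\label{comp}
\E\Big[\sum_{u>0}H_{\tau^k_{u-}}f(\Delta Y^k_u)\Big]=\int f\,d\nu^k\ \E\Big[\int_0^\infty H_s\,dL^k_s\Big].
\end{equation}
At the last zero of $V^k$ before $t$, one has $L^k=J^k-B$. By \eqref{comp}, $\E[L^k_t]\leq\E[\sup_{s\leq t}|B_s|]+\frac14\E[L^k_t]$. Since the inverse of a subordinator is integrable, $\E[L^k_t]$ is bounded uniformly in $k$.

Let $k<l$. The process $V^k-V^l$ has finite variation. It is nonpositive when $L^k$ increases and nonnegative when $L^l$ increases. Therefore
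\begin{equation}\label{tanaka}
|V^k_t-V^l_t|+D_t\leq Q_t,
\end{equation}
where
$$D_t=\int_0^t\ind_{V^l_s>0}\,dL^k_s+\int_0^t\ind_{V^k_s>0}\,dL^l_s,\qquad Q_t=\sum_{s\leq t}|\Delta J^k_s-\Delta J^l_s|.$$
Let us consider a signal of one of the two constructions, coming from an excursion in $\Gamma_i$ which starts at time $g$. If $i\leq k$ and $V^k_g=V^l_g=0$, then the same excursion occurs in the other construction. As the sets $\Gamma_j$ are disjoint, it is signalled there at the same time and with the same label, so it does not contribute to $Q$. We bound the contribution of all the other signals by \eqref{comp}, and we obtain
$$\E[Q_t]\leq\frac14\,\E[D_t]+\varepsilon_k\,\E[L^l_t],\qquad\varepsilon_k=\int_{|x|<h_{k+1}}|x|\,\nu(dx).$$
The right-hand side is finite and $D_t\leq Q_t$, so $\E[Q_t]\leq\frac43\varepsilon_k\E[L^l_t]$. Moreover, \eqref{tanaka} gives $\sup_{s\leq t}|L^k_s-L^l_s|\leq2Q_t$. Hence $L^k$ converges, locally uniformly in probability, to a continuous nondecreasing process $L$ starting at zero.

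On $\{L^k_t\leq u\}$, the inequality $V^k\geq0$ gives $-\inf_{s\leq t}B_s\leq u+\sum_{v\leq u}|\Delta Y^k_v|$. Thus, for all $N>0$,
$$\PP[L^k_t\leq u]\leq\PP\big[-\inf_{s\leq t}B_s\leq u+N\big]+\frac{u}{4N},$$
which implies that $L_\infty=\infty$. The right-continuous inverse $\tau$ of $L$ then satisfies the assumptions of Proposition \ref{limit}. It is a time change, and it embeds the process with drift $-1$ and L\'evy measure $\nu|_{\{|x|<\delta\}}$.

It remains to add the large jumps. Let $\lambda$ be the image, by the lifetime, of the restriction of $n$ to the excursions which belong to none of the sets $\Gamma_i$. This measure is diffuse. The excursions of $\Gamma_i$ which reach $h$ have mass at most $c_i/h$, so the mass of $\lambda$ is at least $1/(2h)$ for all $h>0$, and it is infinite. The L\'evy measure of $(\tau^k,Y^k)$ dominates $\lambda\otimes\delta_0$ for every $k$. By vague convergence, so does that of $(\tau,B_\tau)$. We conclude by the second part of Proposition \ref{finite}, with $\mu=\nu|_{\{|x|\geq\delta\}}$.
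\end{proof}

\section{A monotone family of Az\'ema--Yor embeddings}\label{sec::4}
The next proposition provides the starting point of our factorisation. Its assumption is weaker than complete monotonicity.

\begin{proposition}\label{base}
Let $\nu$ be a measure on $(0,\infty)$ such that $\int x^2\nu(dx)<\infty$, and whose tail $\overline\nu(a)=\nu((a,\infty))$ is continuous and strictly positive. Let us suppose that $U(a)=\int_a^\infty\overline\nu(x)\,dx$ is log-convex on $(0,\infty)$. Then the centred L\'evy process with L\'evy measure $\nu$ and no Gaussian part is embedded by a marked time change.
\end{proposition}
\begin{proof}
By Taylor's formula,
\begin{equation}\label{taylor}
1-e^{i\xi x}+i\xi x=\xi^2\int_0^x(x-y)e^{i\xi y}\,dy,
\end{equation}
the exponent to be embedded is $\psi(\xi)=\xi^2\int_0^\infty e^{i\xi y}U(y)\,dy$. The function $m=U/\overline\nu$ is continuous and positive, and it is nondecreasing since $1/m=-U'/U$.

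Let us fix $a>0$. We first run $B$ until $B_t-\inf_{s\leq t}B_s$ reaches $m(a)$, at a time $T^\circ$, and we denote by $b$ the infimum at that time. For $t\leq T^\circ$, we put $K_t=a$ and $V_t=B_t-\inf_{s\leq t}B_s$. Afterwards, we define $K_t\geq a$ and $V_t$ by
$$K_t-a+m(K_t)=\sup_{T^\circ\leq s\leq t}B_s-b,\qquad V_t=B_t-b-(K_t-a),$$
and we stop at the first time $T>T^\circ$ at which $V$ vanishes. In other words, we stop when $B$ is at distance $m(K)$ below its supremum since $T^\circ$. The excursions below the supremum which reach depth $d$ occur at rate $1/d$. Hence, for $k\geq a$, the value $K_{T-}$ reached at time $T$ satisfies
$$\PP[K_{T-}>k]=\exp\Big(-\int_a^k\frac{dy+dm(y)}{m(y)}\Big)=\frac{U(k)}{U(a)}\,\frac{m(a)}{m(k)}=\frac{\overline\nu(k)}{\overline\nu(a)}.$$
So $T$ is finite, and $X=B_T-b=K_{T-}-a$ has law $\nu_a/\overline\nu(a)$, where $\nu_a$ is the measure on $(0,\infty)$ with tail $\overline\nu(a+\cdot)$.

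We apply Proposition \ref{restart} to the time change $u\mapsto\inf\{t,\ B_t<-U(a)u\}$, with this $T$ and with $S=-b/U(a)$, whose parameter is $U(a)/m(a)=\overline\nu(a)$. We obtain a time change $\tau^a$ which embeds the process with drift $-U(a)$ and L\'evy measure $\nu_a$. This process is centred, and its exponent $\xi^2\int_0^\infty e^{i\xi y}U(a+y)\,dy$ tends to $\psi(\xi)$ as $a\to0$.

Let us prove tightness. The variable $-b$ is exponential with mean $m(a)=\E[X]$. Moreover $X+m(a+X)=h(X)$, where $h(x)=\E[X\,|\,X>x]$, and Hardy's inequality gives $\E[h(X)^2]\leq4\E[X^2]$. Since $|B_t|\leq\max(-b,h(X))$ for $t\leq T$,
$$\E[T]\leq\E\big[\sup_{t\leq T}B_t^2\big]\leq6\,\E[X^2].$$
As $\tau^a_S=T$, Wald's identity gives $\E[\tau^a_1]=\overline\nu(a)\E[T]\leq6\int x^2\nu(dx)$.

Let us now show that the ranges are nested. We extend $(V,K)$ to all times by starting again at $T$, where $K$ is reset to $a$, and so on. The range of $\tau^a$ is $\{V=0\}$, and $K=a$ on this set. One has $0\leq V\leq m(K)$ and, between two resets,
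$$dV=dB+dL-dK,$$
where $L$ and $K$ are continuous and nondecreasing, $dL$ is carried by $\{V=0\}$ and $dK$ by $\{V=m(K)\}$. Let $(V',K',L')$ be the processes associated with $a'<a$, and let
$$\phi=(V'-V)_++(K'-K)_+.$$
The process $V'-V$ is continuous with finite variation. Between the resets of the two constructions, we distinguish three cases.
\begin{itemize}
\item On $\{V'>V\}$, one has $d\phi=-dL+\ind_{K'\leq K}(dK-dK')$. If $K'\leq K$, then $V<V'\leq m(K)$, so that $dK=0$. Hence $d\phi\leq0$.
\item On $\{V'<V\}$, one has $d\phi=\ind_{K'>K}(dK'-dK)$. If $K'>K$, then $V'<V\leq m(K')$, so that $dK'=0$. Hence $d\phi\leq0$.
\item The set $\{V'=V\}$ is not charged by $d(V'-V)$. On this set $dK=dK'$ where $V>0$, and $dK=dK'=0$ where $V=0$. Hence $d\phi=0$.
\end{itemize}
Let us suppose that $\phi=0$ just before a reset. A reset of $K'$ alone leaves $\phi$ equal to zero. At a reset of $K$ one has $V=0$, then $V'=0$, and so $K'=a'<a=K$. Since the resets are locally finite and $\phi_0=0$, the process $\phi$ vanishes identically. Thus $V'\leq V$, and the range of $\tau^a$ is included in that of $\tau^{a'}$.

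A non-zero centred process with only positive jumps is not compound Poisson. By Proposition \ref{nested}, along some sequence $a\to0$, the time changes $\tau^a$ converge to a time change $\tau$ which embeds $\psi$.

Finally, we construct the marks. Given $X=x$, the last descent of $B$ before $T$, from its supremum to depth $m(a+x)$, is independent of the preceding part of the path. Its duration has the law of $m(a+x)^2H$, where $H$ is the hitting time of $1$ by a three-dimensional Bessel process. The density of $H$ is bounded by a constant $C$. Hence, on $(0,\infty)^2$, the L\'evy measure of $(\tau^a,B_{\tau^a})$ is at most $Cm(x)^{-2}\,dt\,\nu_a(dx)$. By vague convergence, that of $(\tau,Y)$, where $Y=B_\tau$, is at most $Cm(x)^{-2}\,dt\,\nu(dx)$. The conditional distribution function $F(x,\cdot)$ of $\Delta\tau$ given $\Delta Y=x$ is therefore continuous, and we can take $M_u=F(\Delta Y_u,\Delta\tau_u)$.
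\end{proof}

\section{Multiplication of the characteristic exponent}\label{sec::5}
For two time changes, we write $\tau'\preceq\tau$ if $\tau'_u=\tau_{\sigma_u}$ for all $u$, where $\sigma$ is a process such that $\E[\sigma_1]\leq1$. The range of $\tau'$ is then included in that of $\tau$. Since $\{\sigma_u\leq v\}=\{\tau'_u\leq\tau_v\}$, each $\sigma_u$ is a stopping time of $(\F_{\tau_v})$. By \eqref{reg} and the strict monotonicity of $\tau$, one has $\sigma_{u+v}=\sigma_u+\sigma_v\circ\theta_{\tau'_u}$, so $\sigma$ is a subordinator in $(\F_{\tau'_u})$. Wald's identity then shows that the relation $\preceq$ is transitive.

We also need the following observation. Let $\psi$ be an exponent without Gaussian part, and let $v$ be an integrable function whose second derivative $v''$, in the sense of distributions, is a finite signed measure. Then
\begin{equation}\label{L1}
\psi\,\widehat v\ \text{ is the Fourier transform of an integrable function.}
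\end{equation}
Indeed, let $\nu_1$ be the restriction of the L\'evy measure to $\{|x|>1\}$. By \eqref{taylor}, one can write $\psi=-ic\xi+\xi^2\widehat w+\nu_1(\R)-\widehat{\nu_1}$ with $w$ integrable. So $\psi\widehat v$ is the Fourier transform of $cv'-w*v''+\nu_1(\R)v-\nu_1*v$. The function $v'$ is integrable since, almost everywhere,
$$v'(x)=v(x+1)-v(x)-\int_{(x,x+1]}(x+1-y)\,v''(dy).$$

\begin{definition}
A probability measure on $\R$ is \emph{elementary} if it is equal to $\delta_0$, or to $(\delta_0+v)/(1+\int v)$, where $v$ is continuous, strictly positive and integrable, and $v''$ is a finite signed measure.
\end{definition}

\begin{proposition}\label{factor}
Let $\tau$ be a marked time change which embeds an exponent $\psi$ without Gaussian part. Let $\rho$ be an elementary measure such that $\psi\widehat\rho$ is the exponent of a L\'evy process. Then $\psi\widehat\rho$ is embedded by a marked time change $\tau'=\tau\circ\sigma\preceq\tau$. Moreover, $\sigma$ and the marks of $\tau'$ are functions of $Y=B_\tau$ and of the marks of $\tau$.
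\end{proposition}
\begin{proof}
We may suppose that $\rho\neq\delta_0$ and $\psi\neq0$. By \eqref{L1}, $-\psi\widehat v=\widehat g$, where $g$ is real, integrable and non-zero, and $\int g=0$. The function
\begin{equation}\label{target}
\psi\,(1+\widehat v)=\psi+\int(1-e^{i\xi x})\,g(x)\,dx
\end{equation}
is an exponent. As in the proof of Proposition \ref{finite}, the measure $g^-$ is then dominated by the L\'evy measure of $Y$.

We first show how to stop $Y$, started according to $g^-$, so that it ends according to $g^+$. The function $\kappa=g^+/v$ is locally integrable. By Fubini's theorem, for almost every $x$, the integral $\int_0^u\kappa(x+Y_r)\,dr$ is almost surely finite for all $u$. Let $\zeta$ be the time at which it reaches an independent standard exponential variable, and let us consider the occupation measure
$$O(dy)=\int g^-(x)\,dx\int_0^\infty\PP[x+Y_u\in dy,\ u<\zeta]\,du.$$
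For $p>0$, let $G_p$ be the resolvent of $Y$, acting on measures. Let $G^N_p$ be the resolvent of $Y$ killed at rate $\kappa_N=\kappa\wedge N$, so that $G_p=G^N_p+G_p\kappa_NG^N_p$. The equality $(p+\psi)\widehat v=p\widehat v-\widehat g$ means that $v=(pv+g^--\kappa v)G_p$. Therefore
$$v=(pv+g^--\kappa v)G^N_p+(\kappa_Nv)G^N_p,$$
and then
$$g^-G^N_p\leq v+\big((\kappa-\kappa_N)v\big)G^N_p.$$
The mass of the last term is at most $p^{-1}\int(\kappa-\kappa_N)v$, which tends to zero as $N\to\infty$. The resolvent of $Y$ killed at rate $\kappa$ is smaller than $G^N_p$. Letting $N\to\infty$ and then $p\to0$, we obtain $O\leq v$. In particular $\zeta$ is finite, and
\begin{equation}\label{mean}
\int g^-(x)\,\E[\zeta]\,dx=O(\R)\leq\int v.
\end{equation}
The distribution of $x+Y_\zeta$ is $\kappa O$, which is at most $\kappa v=g^+$. Its mass is $\int g^-=\int g^+$, so it is equal to $g^+$.

Now we split the marks into $(M^1,M^2,M^3)$, and we define $S$ by \eqref{select} with $\mu^-=g^-$. Let $\zeta$ be the time at which $\int_0^u\kappa(Y_{S+r}-Y_{S-})\,dr$ reaches $-\log M^2_S$, and let $T=\tau_{S+\zeta}$. By the strong Markov property, $B_T-Y_{S-}$ has law $g^+/\int g^+$. Hence the time change given by Proposition \ref{restart} embeds \eqref{target}, and it is marked by $M^3$, as in Proposition \ref{finite}.

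Since $S+\zeta$ is a stopping time of $(\F_{\tau_u})$, starting $\tau$ again at time $T$ amounts to continuing it, with its marks. So the new time change is of the form $\tau\circ\sigma$, where $\sigma$ is the sum of the identity and a compound Poisson process whose jumps are the successive values of $\zeta$. By \eqref{mean}, $\E[\sigma_1]\leq1+\int v$. We conclude by replacing $u$ by $u/(1+\int v)$.
\end{proof}
\noindent
This operation can be repeated infinitely many times.

\begin{proposition}\label{product}
Let $\tau^1$ be a marked time change which embeds an exponent $\psi_1$ without Gaussian part. Let $(\rho_k)_{k\geq1}$ be elementary measures such that each $\psi_{k+1}=\psi_k\widehat{\rho_k}$ is an exponent. Let us suppose that $\psi_k$ converges pointwise to the exponent $\psi$ of a L\'evy process which is not compound Poisson. Then $\psi$ is embedded by a marked time change.
\end{proposition}
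\begin{proof}
Since $|\psi_k|\leq|\psi_1|=o(\xi^2)$ at infinity, none of the $\psi_k$ has a Gaussian part. We split the marks of $\tau^1$ into $(M',M'')$, and we keep $M''$ in reserve. Starting with the marks $M'$, Proposition \ref{factor} gives time changes $\tau^{k+1}\preceq\tau^k$ such that $\tau^k$ embeds $\psi_k$. Their ranges $R^k$ decrease, and $(\tau^k_1)$ is tight because $\tau^k\preceq\tau^1$. By Proposition \ref{nested}, a subsequence converges to a time change $\tau$ which embeds $\psi$. Its range is $R=\bigcap_kR^k$.

Let $Y=B_\tau$ and $Y^1=B_{\tau^1}$. Let us call a gap of one of these ranges \emph{active} if $B$ takes different values at its two ends. By construction, a gap of $R^k$ either is a gap of $R^1$ or contains an active gap of $R^1$. Each gap of $R$ is an increasing union of gaps of the sets $R^k$. Hence each active gap of $R$ contains an active gap of $R^1$. We choose the first one for which the jump of $Y^1$ has the largest absolute value, and we give its mark $M''$ to the corresponding jump of $Y$.

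Let $A$ be the inverse of $\tau^1$ and let $\Sigma=A\circ\tau$. As $\tau$ is right-continuous and strictly increasing, with values in $R^1$, one has $\tau=\tau^1\circ\Sigma$. The gaps of $R^1$ contained in $(\tau_{u-},\tau_u)$ are those with index in $[\Sigma_{u-},\Sigma_u]$. Each $\Sigma_u$ is a stopping time of $(\F_{\tau^1_v})$, so the new marks are adapted and compatible with the shifts. Finally, $Y$ and $\Sigma$ are limits of $B_{\tau^k}$ and $A\circ\tau^k$, and they are therefore functions of $(Y^1,M')$. So is our choice of gaps. Distinct jumps of $Y$ receive distinct marks $M''$, and these are independent and uniform given $(Y^1,M')$.
\end{proof}

\section{The case of completely monotone jumps}\label{sec::6}
For a Borel function $\eta$ from $\R$ to $[0,1]$ and for $\xi\neq0$, let
\begin{equation}\label{rep}
\Psi_\eta(\xi)=\xi^2\exp\left(-\int_\R\Big(\frac{\xi}{\xi+is}-\frac1{1+|s|}\Big)\frac{\eta(s)}{|s|}\,ds\right).
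\end{equation}
A direct computation gives $\Psi_\eta(\xi)=i\xi$ for $\eta=\ind_{(0,\infty)}$, and $\Psi_\eta=1$ for $\eta=1$. We use the following representation, which is closely related to the results of \cite{Rog}.

\begin{theorem}[{\cite[Theorem 3.3]{K}}]\label{kw}
The non-zero exponents of the possibly killed L\'evy processes with completely monotone L\'evy measure are exactly the functions $c\Psi_\eta$, where $c>0$ and $\eta$ is a Borel function from $\R$ to $[0,1]$.
\end{theorem}
\noindent
In \cite{K}, the formula is written in terms of $\pi(1-\eta)$, without the factor $\xi^2$. We write $\propto$ for equality up to a positive constant, which can always be absorbed in the parameter $u$. Three consequences of \eqref{rep} will be used.
\begin{itemize}
\item By monotone convergence, $|\Psi_\eta(\xi)|/\xi^2$ tends to $\exp(-\int\eta(s)(1+|s|)^{-1}ds)$ as $|\xi|\to\infty$. So there is no Gaussian part if and only if this integral is infinite.
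\item The function $1-\xi/(\xi+is)=s/(s-i\xi)$ is the characteristic function of the density $|s|e^{-sx}\ind_{sx>0}$. Hence, if $\gamma$ is a Borel function with values in $[0,1]$ which vanishes near zero, then
$$\widehat{\rho_\gamma}(\xi)=\exp\Big(-\int\frac{\xi}{\xi+is}\,\frac{\gamma(s)}{|s|}\,ds\Big)$$
is the characteristic function of an infinitely divisible law without drift, whose L\'evy density is
\begin{equation}\label{theta}
\vartheta_\gamma(x)=\int_{\{s,\ sx>0\}}e^{-sx}\gamma(s)\,ds.
\end{equation}
\item For such a $\gamma$, if $\eta+\gamma\leq1$, then $\Psi_{\eta+\gamma}\propto\Psi_\eta\,\widehat{\rho_\gamma}$. In particular, one of these two processes is killed if and only if the other one is.
\end{itemize}
The density \eqref{theta} is continuous at zero when $\gamma$ has the same finite integral on the two half-lines. This is why we pair each part of $\eta$ on one side with a part on the other side.

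\begin{proposition}\label{cm}
Let $Y$ be a L\'evy process without Gaussian part and with completely monotone L\'evy measure, which is neither compound Poisson nor a pure drift. Then $Y$ is embedded by a marked time change.
\end{proposition}
\begin{proof}
We may suppose that the exponent of $Y$ is $\Psi_\eta$. Replacing $Y$ by $-Y$ replaces $\eta(s)$ by $\eta(-s)$, so we may also suppose that $\int_1^\infty\eta(s)s^{-1}ds=\infty$. For $k\geq1$, let $I_k=[-k-1,-k)$ and $a_k=\int_{I_k}\eta\leq1$. Since $\eta$ is not integrable at $+\infty$, one can find disjoint bounded intervals $J_k\subset(2^k,\infty)$ such that $\int_{J_k}\eta=a_k$. Let
$$\gamma_k=\eta\,\ind_{I_k\cup J_k},\qquad\eta_1=\eta-\sum_{k\geq1}\gamma_k.$$
The function $\eta_1$ vanishes on $(-\infty,-1)$ and is equal to $\eta$ near zero. As $\int_{J_k}\eta(s)s^{-1}ds\leq2^{-k}$, one still has $\int_1^\infty\eta_1(s)s^{-1}ds=\infty$. Moreover, $\eta_1$ is not almost everywhere equal to $\ind_{(0,\infty)}$, since otherwise all the $a_k$ would vanish and $Y$ would be a pure drift. For $r>1$ large enough, the number
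$$\beta=\int_{-1}^r\sgn(s)\,\eta_1(s)\,ds$$
therefore belongs to $(0,r)$. We fix such an $r$, and we put
$$\eta_0=\ind_{[r-\beta,r]}+\eta_1\ind_{(r,\infty)}.$$
We shall embed successively $\Psi_{\eta_0}$, $\Psi_{\eta_1}$ and $\Psi_\eta$.

The function $\psi_0=\xi^2\widehat{\rho_{\eta_0}}\propto\Psi_{\eta_0}$ is the exponent of a L\'evy process without Gaussian part, with a non-zero completely monotone L\'evy measure $\nu_0$. Since $\psi_0(\xi)\sim\xi^2$ at zero, this process is not killed, and it is square integrable and centred. By \eqref{taylor}, the density of $\rho_{\eta_0}$ is $\int(x-y)_+\,\nu_0(dx)$ for $y>0$, and $\int(y-x)_+\,\nu_0(dx)$ for $y<0$. As $\rho_{\eta_0}$ is carried by $[0,\infty)$, the measure $\nu_0$ is carried by $(0,\infty)$. Its integrated tail is completely monotone, and hence log-convex. By Proposition \ref{base}, $\psi_0$ is embedded by a marked time change.

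Next, $\Psi_{\eta_1}\propto\psi_1:=\psi_0G$, where
$$G(\xi)=\exp\Big(i\int_{-1}^r\frac{\sgn(s)\,(\eta_1(s)-\eta_0(s))}{\xi+is}\,ds\Big).$$
For $|\xi|>r$, the function $G$ is the sum of a power series in $1/\xi$. By the choice of $\beta$, this series has the form $1+c_2\xi^{-2}+c_3\xi^{-3}+\cdots$. Let $\chi$ be an even smooth function with compact support, equal to $1$ on $[-2r,2r]$, and let
$$H=(1-\chi)\,\xi^2\,(G-1).$$
The function $H-c_2$ is smooth and square integrable, together with its derivative. By the Plancherel formula and the Cauchy--Schwarz inequality, it is the Fourier transform of an integrable function. Since $\rho_{\eta_0}$ has a density, the same is true for $(1-\chi)(\psi_1-\psi_0)=H\widehat{\rho_{\eta_0}}$. It is also true for $\chi\psi_1$ and $\chi\psi_0$, by \eqref{L1}. Thus $\psi_0-\psi_1=\widehat f$ for an integrable function $f$, which is real and has integral zero. In other words,
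$$\psi_1=\psi_0+\int(1-e^{i\xi x})f(x)\,dx.$$
By the first part of Proposition \ref{finite}, $\psi_1$ is embedded by a marked time change.

Finally, let us check that $\rho_{\gamma_k}$ is elementary. If $a_k=0$, it is $\delta_0$. Otherwise $\vartheta=\vartheta_{\gamma_k}$ is strictly positive, and both of its limits at zero are equal to $a_k$. Since $I_k\cup J_k$ is bounded and bounded away from zero, $\vartheta$ is integrable, and $\vartheta''$ is the sum of an integrable function and a multiple of $\delta_0$. The measure $\rho_{\gamma_k}$ is compound Poisson, proportional to $\delta_0+v$ with
$$v=\vartheta*\sum_{j\geq0}\frac{\vartheta^{*j}}{(j+1)!},$$
and $v$ has the required properties. Now
$$\psi_1\,\widehat{\rho_{\gamma_1}}\cdots\widehat{\rho_{\gamma_k}}\propto\Psi_{\eta_1+\gamma_1+\dots+\gamma_k}$$
is the exponent of a L\'evy process, by Theorem \ref{kw}. By dominated convergence, it tends to $\psi_1\widehat{\rho_{\eta-\eta_1}}\propto\Psi_\eta$ as $k\to\infty$. Proposition \ref{product} completes the proof.
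\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{finite}, we may suppose that $Y$ is not compound Poisson. Let $\psi$ be its exponent and let $\nu^*+\mu$ be its L\'evy measure, where $\nu^*$ is completely monotone and $\mu$ is a finite signed measure. For $C>0$ large enough, the measure $\mu'=\mu-Ce^{-|x|}dx$ has negative total mass. The function
$$\psi^*=\psi-\int(1-e^{i\xi x})\,\mu'(dx)$$
is the exponent of a L\'evy process without Gaussian part, whose L\'evy measure $\nu^*+Ce^{-|x|}dx$ is completely monotone. This process is neither compound Poisson nor a pure drift. By Proposition \ref{cm}, it is embedded by a marked time change, and the first part of Proposition \ref{finite}, applied with $\mu'$, gives an embedding of $Y$.
\end{proof}

\begin{remark}
The absence of a Gaussian part is what allows the construction to start. Proposition \ref{factor} needs jumps in order to decide where to modify a time change, and $B$ has none. Proposition \ref{base} creates these jumps, but it uses a part $\eta_0$ of the representation for which $\int_1^\infty\eta_0(s)s^{-1}ds=\infty$. Up to symmetry, such a part exists precisely when there is no Gaussian part, in agreement with Theorem \ref{VW}.
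\end{remark}

\end{document}
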